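\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\gm}{\gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\bA}{\mathbf A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}

\begin{document}
\title[The optimal H\"older exponent for a doubly nonlinear equation]{On the optimal H\"older exponent of signed solutions to a doubly nonlinear equation}
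\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the interior H\"older exponent depends on the ellipticity for possibly sign-changing solutions to equations with measurable coefficients modeled on
\[
\partial_t\big(|u|^{p-2}u\big)-\Delta_pu=0,\qquad p>1,
\]
in $N\ge2$ space dimensions. If $\beta_*$ is the optimal exponent and $\Lm$ is the ellipticity, then $\ln(1/\beta_*)$ has the exact order $\Lm^{p/(2p-2)}$ for $p<\frac{2N}{N+1}$, the order $\Lm$ for $\frac{2N}{N+1}<p<N$, and the order $\ln\Lm$ for $p>N$. For $p=\frac{2N}{N+1}$ and for $p=N\ge3$ the orders are $\Lm$ and $\sqrt\Lm$ respectively, up to logarithmic factors. The same orders hold for equations of parabolic $p$-Laplacian type. The estimates rest on an expansion of positivity driven by the isoperimetric inequality, and their optimality is shown by explicit self-similar profiles.
\end{abstract}
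\maketitle
{\small\tableofcontents}

\section{Introduction and Main Results}
Let $E\subset\rr^N$ be open, $N\ge2$, and put $E_T=E\times(0,T]$. For $p>1$ and $p'=\frac p{p-1}$ we study the equation
\begin{equation}\label{eq}
\partial_t\big(|u|^{p-2}u\big)-\dvg\bA(x,t,u,Du)=0\quad\text{weakly in }E_T,
\end{equation}
where $\bA=\bA(x,t,u,\xi)$ is a Carath\'eodory field such that, for some $C_o>0$ and $\Lm\ge2$,
\begin{equation}\label{str}
\bA\cdot\xi\ge C_o|\xi|^p,\qquad |\bA|\le\Lm\,C_o^{\frac1p}\,(\bA\cdot\xi)^{\frac1{p'}}.
\end{equation}
The prototype is Trudinger's equation, for which $\bA=|\xi|^{p-2}\xi$. The class \eqref{str} is the one usually described by
\begin{equation}\label{usual}
\bA\cdot\xi\ge C_o|\xi|^p,\qquad|\bA|\le C_1|\xi|^{p-1}.
\end{equation}
Indeed, \eqref{usual} implies \eqref{str} with $\Lm=C_1/C_o$, and \eqref{str} implies \eqref{usual} with $C_1=\Lm^pC_o$. The form \eqref{str} is familiar from the theory of $H$-convergence. Since $C_o$ can be removed by scaling time, $\Lm$ is the only structural constant that affects the H\"older exponent. We call it the \emph{ellipticity}.

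B\"ogelein, Duzaar and Liao \cite[Theorem~1.1]{BDL} proved that bounded solutions of either sign are locally H\"older continuous, with an unspecified exponent depending on $N,p,C_o,C_1$. Our aim is to find the size of the best exponent. Throughout, $\gm$ and $c$ stand for positive constants that depend \emph{only on $N$ and $p$}, and never on $\Lm$.

\subsection{Interior Regularity}
Set $p_*=\frac{2N}{N+1}$ and
\[
\Gamma=\begin{cases}
\Lm^{\frac p{2(p-1)}},&1<p<p_*,\\
\Lm,&p_*\le p<N\text{ or }p=N=2,\\
\sqrt\Lm,&p=N\ge3,\\
\ln\Lm,&p>N,
\end{cases}
\qquad
\hG=\begin{cases}
\Gamma\ln^2\Lm,&p=p_*,\\
\Gamma\sqrt{\ln\Lm},&p=N\ge3,\\
\Gamma,&\text{otherwise.}
\end{cases}
\]
The distance between points $z_i=(x_i,t_i)$ is $d_p(z_1,z_2)=\max\{|x_1-x_2|,|C_o(t_1-t_2)|^{1/p}\}$, and $\partial_{\rm par}E_T$ is the parabolic boundary of $E_T$.

\begin{theorem}\label{T1}
There is $\gm=\gm(N,p)$ with the following property. If $u$ is a bounded, local, weak solution to \eqref{eq}--\eqref{str} and $\mathcal K\subset E_T$ is compact, then for all $z_1,z_2\in\mathcal K$,
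\[
|u(z_1)-u(z_2)|\le3\|u\|_{\infty,E_T}\left(\frac{d_p(z_1,z_2)}{d_p(\mathcal K,\partial_{\rm par}E_T)}\right)^{\beta},
\qquad\text{where }\ \beta=e^{-\gm\hG}.
\]
\end{theorem}

\subsection{Optimality}
\begin{theorem}\label{T2}
There is $c=c(N,p)>0$ such that for every sufficiently large $\Lm$ one can find a field $\bA$ satisfying \eqref{str} and a bounded weak solution to \eqref{eq} that is not locally H\"older continuous with any exponent larger than $e^{-c\Gamma}$. The field can be taken to be the gradient of a convex, $p$-homogeneous function of $\xi$.
\end{theorem}

Let $\beta_*=\beta_*(N,p,\Lm)$ be the supremum of the exponents with which all bounded solutions to all equations \eqref{eq}--\eqref{str} are locally H\"older continuous with respect to $d_p$.

\begin{corollary}\label{C1}
For all $N\ge2$, $p>1$ and large $\Lm$ we have $c\,\Gamma\le\ln(1/\beta_*)\le\gm\hG$.
\end{corollary}

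\begin{remark}
The two bounds have the same order unless $p=p_*$ or $p=N\ge3$. At these two exponents we identify the power of $\Lm$, but we do not know whether a logarithmic correction is present.
\end{remark}

\begin{remark}
Suppose that \eqref{usual} holds and $\bA=D_\xi f$, with $f$ convex in $\xi$ and $f(0)=0$. Then $\bA(\xi)\cdot\xi'\le\bA(\xi)\cdot\xi+\frac{C_1}p|\xi'|^p$ for all $\xi'$. Optimizing in $\xi'$ gives \eqref{str} with $\Lm=\gm(C_1/C_o)^{1/p}$. For variational operators, Corollary~\ref{C1} therefore describes the optimal dependence on $C_1/C_o$, upon replacing $\Lm$ by $(C_1/C_o)^{1/p}$.
\end{remark}

\begin{remark}
Corollary~\ref{C1} also holds for $\partial_tu-\dvg\bA=0$; see Remark~\ref{R:plap}.
\end{remark}

\subsection{Novelty and Significance}
Harnack's inequality for \eqref{eq} goes back to Trudinger \cite{Tr}. H\"older continuity was obtained in \cite{KLSU,KSU} for non-negative solutions and in \cite{BDL} for signed ones. Later work replaced $|u|^{p-2}u$ by a general power \cite{BDLS,LS,Sk}, and the admissible range of powers has been settled in \cite{CHSL}. For non-negative solutions to the prototype, gradient regularity is proved in \cite{BDGLS}. These works do not determine how the exponent depends on the structure constants.

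That question has a long history for linear equations with symmetric coefficients, where $\Lm=\sqrt{C_1/C_o}$. The Harnack inequalities of Bombieri and Giusti \cite{BG} and of Moser \cite{Mo} give an exponent $e^{-\gm\Lm}$. For planar elliptic equations the exponent is $1/\Lm$ by \cite{PS}, whereas Guerra \cite{Gu} recently showed that $e^{-\gm\Lm}$ is optimal for $N\ge3$. These are the closest predecessors of our results. We include $p=2$ only for completeness.

Our contribution is the parabolic theory for $p\ne2$, for which we know of no earlier sharp bound. Here each level of the solution has its own time scale, and the answer differs from the linear one. Below $p_*$ the linear rate $e^{-\gm\Lm}$ is false. Between $p_*$ and $N$ it is true, although the equation is singular or degenerate. For $p=N\ge3$ the exponent is a stretched exponential in $\Lm$, and for $p>N$ it is polynomial.

The proof of Theorem~\ref{T1} has two parts. The first is an expansion of positivity with the optimal constant. We follow a level that decreases in time, as in the exponential change of variables of DiBenedetto, Gianazza and Vespri \cite{DGV}. The resulting reaction term is kept. Together with the gradient term it controls the perimeter of a sub-level set, as in the Modica--Mortola inequality, and isoperimetry then forces this set to shrink. At $p=p_*$ we also use a logarithmic cutoff, a device employed at the same exponent in \cite{CHSL} for a different purpose.

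The second part uses the alternative of \cite{BDL}, that $u$ is near zero or away from zero, but puts the threshold at an exponentially small distance from zero. Near zero, a crude form of Moser's logarithmic estimate then suffices, and a counting argument shows that its poor constant does not reach the exponent.

\subsection{Notations and Definitions}
We write $b(s)=|s|^{p-2}s$, $Q_\varrho(\theta)=B_\varrho\times(-\theta\varrho^p,0]$ and $Q_\varrho=Q_\varrho(1)$. The relation $X\approx Y$ means $cX\le Y\le\gm X$.

A local weak solution is a function $u\in C(0,T;L^p_{\rm loc}(E))\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(E))$ that satisfies \eqref{eq} in the sense of distributions. We use two qualitative facts from \cite[Theorem~1.1 and Lemma~A.1]{BDL}: bounded solutions are continuous, and $\min\{u,k\}$ is a super-solution for every $k\in\rr$. Note that a non-zero constant multiple of $u$ solves an equation with the same $C_o$ and $\Lm$.

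A pair of vectors $(\xi,F)$ is \emph{$(C_o,\Lm)$-admissible} if \eqref{str} holds with $F$ in place of $\bA$. For a cylinder $Q$, the class $\cS_\Lm(Q)$ consists of all $V\in C(\overline Q)$ with $V\ge0$ and $DV\in L^p(Q)$ such that
\[
\partial_tV\ge\dvg F\quad\text{for some $F$ with $(DV,F)$ $(1,\Lm)$-admissible a.e.}
\]
This notion is invariant under $V\mapsto k^{-1}V(rx,k^{2-p}r^pt)$.

In Sections~\ref{S:en}--\ref{S:proof} we assume, without loss of generality, that $C_o=1$ and that $\Lm$ is large in terms of $N$ and $p$.

\section{Some Technical Tools}
We need two classical inequalities. In both, the constant is independent of the size of the holes in the domain, because a function extends from an annulus $B_{2s}\setminus B_s$ into $B_s$ with a scale invariant bound on the $L^1$- or $L^N$-norm of its gradient.

\begin{lemma}\label{L:iso}
Let $U$ be a ball in $\rr^N$, or a round $N$-sphere from which two antipodal caps of angular radius at most $\frac\pi8$ have been removed. If $w\in W^{1,1}(U)$, $k>0$ and $|\{w\ge2k\}|\ge\alpha|U|$, then
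\[
k\,|\{w\le k\}|^{1-\frac1N}\le\gm(\alpha)\int_{\{k<w<2k\}}|Dw|.
\]
\end{lemma}
This is the Sobolev--Poincar\'e inequality for $\min\{k,(2k-w)_+\}$. Its constant does not depend on the radius.

\begin{lemma}\label{L:tru}
Let $0<\nu\le\frac14$, $U=B_r\setminus B_{\nu r}$, $w\in W^{1,N}(U)$ and $k_1<k_2$. If both $\{w\le k_1\}$ and $\{w\ge k_2\}$ have measure at least $\frac\nu2|B_r|$, then
\[
(k_2-k_1)^N\le\gm|\ln\nu|^{N-1}\int_U|Dw|^N\dd x.
\]
\end{lemma}
Indeed, after extension to $B_r$, Trudinger's inequality bounds the mean of $\exp\big[(c|w-w_{B_r}|/\|Dw\|_N)^{\frac N{N-1}}\big]$ by $\gm$. Chebyshev's inequality then gives the claim.

\section{Energy Estimates}\label{S:en}
Let $V\in\cS_\Lm(Q)$. Consider a function $\Phi(x,t,s)$ that vanishes for $x$ near the lateral boundary, such that $\Phi$ and $\vp:=-\Phi_s\ge0$ are Lipschitz and piecewise smooth for $s$ in the range of $V$. Testing the inequality for the Steklov average $V_h$ with $\vp(x,t,V_h)$ and letting $h\downarrow0$ gives
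\begin{equation}\label{en1}
\frac{\mathrm d}{\mathrm dt}\int\Phi(x,t,V)\dd x\le\int\Big(\Phi_t(x,t,V)+F\cdot D[\vp(x,t,V)]\Big)\dd x.
\end{equation}
Such inequalities are always meant in integrated form. If $\vp_s\le0$, Young's inequality yields
\[
|F||D_x\vp|\le\tfrac1{p'}|\vp_s|\,F\cdot DV+\Lm^p|D_x\vp|^p|\vp_s|^{1-p}.
\]
With the convention $0/0=0$, it follows that
\begin{equation}\label{en2}
\frac{\mathrm d}{\mathrm dt}\int\Phi\dd x+\frac1p\int|\vp_s||DV|^p\dd x\le\int\Phi_t\dd x+\Lm^p\int\frac{|D_x\vp|^p}{|\vp_s|^{p-1}}\dd x.
\end{equation}
If instead $\partial_tB(V)\ge\dvg F$ with $B(s)=b(\mu+s)$, then \eqref{en2} holds for products $\vp=\z^p(x,t)\phi(s)$, with $\Phi_s=-\vp B'$. This follows from the time mollification in the proofs of \cite[Proposition~3.1 and Lemma~A.1]{BDL}.

We record two De Giorgi type lemmas. The only point is that their constants are powers of $\Lm$.

\begin{lemma}\label{L:DG1}
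There is an integer $a=a(N,p)\ge1$ with the following property. Let $B(s)=s$, or $B(s)=b(\mu+s)$ with $|\mu|\le2$. Suppose that $V\ge0$ and $\partial_tB(V)\ge\dvg F$ in $Q_1$, with $(DV,F)$ $(1,\Lm)$-admissible. If $|\{V<1\}\cap Q_1|\le\Lm^{-a}|Q_1|$, then $V\ge\frac9{10}$ in $Q_{1/2}$.
\end{lemma}
\begin{proof}
Let $k_n=\frac1{10}(9+2^{-n})$, $\varrho_n=\frac12(1+2^{-n})$, $Y_n=|\{V<k_n\}\cap Q_{\varrho_n}|$ and $m=\max\{2,p\}$. Where $V<k_n$ we have
\[
c(k_n-V)^m\le\int_V^{k_n}(k_n-s)\dd B(s)\le\gm.
\]
Take a standard cutoff $\z$ between $Q_{\varrho_{n+1}}$ and $Q_{\varrho_n}$, and let $f=\z(k_n-V)_+$. By \eqref{en2} with $\vp=\z^p(k_n-s)_+$,
\[
\sup_t\int f^m\dd x+\iint|Df|^p\dd x\dd t\le\gm^{n+1}\Lm^pY_n.
\]
The imbedding $\iint f^{p\frac{N+m}N}\le\gm\iint|Df|^p\,(\sup_t\int f^m)^{\frac pN}$ of \cite[Chapter~I, Proposition~3.1]{DB} gives $Y_{n+1}\le\gm^{n+1}(\Lm^pY_n)^{1+\frac pN}$. Hence $Y_n\to0$ if $Y_0\le c\Lm^{-N-p}$.
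\end{proof}

From now on we fix
\[
\nu=\Lm^{-(a+2N+1)}.
\]

\begin{lemma}\label{L:DG2}
Let $k,r>0$, $t_o=-\Lm^{-2p}k^{2-p}r^p$ and $V\in\cS_\Lm(B_r\times(t_o,0])$. If
\[
|\{V(\cdot,t_o)<k\}\cap B_r|\le\nu|B_r|,
\]
then $V\ge\frac k4$ in $B_{r/4}\times(\frac12t_o,0]$.
\end{lemma}
\begin{proof}
Scale to $k=r=1$. Put $k_j=\frac12(1+2^{-j})$ and $M_j=\sup_t|\{V(\cdot,t)<k_j\}\cap B_{k_j}|$. By \eqref{en2} with $\vp=\z^p(x)(k_j-s)_+$,
\[
M_{j+1}\le\gm^{j+1}(\nu+\Lm^{-p}M_j).
\]
After $a+2N+1$ steps we obtain $|\{V(\cdot,t)<\frac12\}\cap B_{1/2}|\le\gm\nu$ for all $t$.

Define $\varrho\approx\Lm^{-2}$ by $2^{p-2}\varrho^p=\frac12|t_o|$. In every cylinder $z+Q_\varrho(2^{p-2})$ with $z\in B_{1/4}\times(\frac12t_o,0]$, the set $\{V<\frac12\}$ has density at most $\gm\nu\Lm^{2N}\le\Lm^{-a}$. The rescaled Lemma~\ref{L:DG1} gives $V(z)\ge\frac14$.
\end{proof}

\section{Expansion of Positivity}
The main result of this section concerns two super-solutions. In the application they measure the distances of $u$ from its infimum and from its supremum.

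\begin{proposition}\label{P}
Let $V_1,V_2\in\cS_\Lm(Q_1)$ satisfy $\max\{V_1,V_2\}\equiv1$. Then one of them is at least $\eta$ throughout $Q_\eta$, where $\eta=e^{-\gm\hG}$.
\end{proposition}

The three subsections below cover the different ranges of $p$.

\subsection{A Shrinking Lemma}
\begin{lemma}\label{L:exp}
Let $L_o=\Lm$ if $p>p_*$, and $L_o=\Lm^{p'/2}$ if $p<p_*$. There exist $1\le R\le e^{\gm L_o}$ and $t_o\in(-R^p,0)$, depending only on $N,p,\Lm$, such that every $V\in\cS_\Lm(Q_R)$ with
\[
|\{V(\cdot,t_o)\ge1\}\cap B_1|\ge\tfrac12|B_1|
\]
satisfies $V\ge\eta$ in $Q_\eta$, where $\eta=e^{-\gm L_o}$.
\end{lemma}

After $Q_1$ is scaled to $Q_R$, one of $V_1,V_2$ satisfies this hypothesis. The lemma therefore proves Proposition~\ref{P} when $p<N$ and $p\ne p_*$, and when $p=N=2$.

\begin{proof}
By considering $V+\varepsilon$ and letting $\varepsilon\downarrow0$, we may assume $\inf V>0$. Put $L=AL_o$, where $A=A(N,p)\ge1$ will be fixed in Step~4. Until then, constants do not depend on $A$.

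\smallskip
\emph{Step 1: the test function.} Define $d>N$, $\iota\in\{0,1\}$ and a convex decreasing function $g$ with $g(\infty)=0$ as follows:
\[
\begin{array}{llll}
p\ge2:&d=N+1,&\iota=0,&-g'(w)=w^{-1/2}e^{-w};\\[2pt]
p_*<p<2:&d=\frac p{2-p},&\iota=1,&-g'(w)=(1+w)^{-2};\\[2pt]
p<p_*:&d=N+1,&\iota=0,&-g'(w)=e^{-w}\big(1+(1+Lw)^{-\frac{2-p}{p-1}}\big).
\end{array}
\]
Let $h=|g'|$ if $\iota=0$, and $h=wg''$ if $\iota=1$. In all cases, and for every $\tau\in(0,1)$,
\begin{gather}
g(0)\approx1,\qquad g(1)\le(1-c)g(0),\qquad g(0)-g(w)\le\gm\sqrt w,\label{g1}\\
w|g'|\ge c(\tau)g\ \text{ on }[\tau,\infty),\qquad\min\{g,g''\}\ge c(\tau)\ \text{ on }(0,1/\tau],\label{g2}\\
\frac{|g'|^p}{(g'')^{p-1}}\le\gm,\qquad\Big(\frac\Lm L\Big)^p\frac{h^p}{(g'')^{p-1}}\le\gm A^{1-p}\Big(w|g'|+\frac gL\Big).\label{g3}
\end{gather}
Only \eqref{g3} needs checking. In the first case $g''=(1+\frac1{2w})|g'|$, so $|g'|^p(g'')^{1-p}\le2w|g'|$. In the second case $|g'|^p(g'')^{1-p}\le(1+w)^{p-3}$, and $h^p(g'')^{1-p}=w^pg''\le2w|g'|$. In the third case $g\approx|g'|\approx e^{-w}$ and $g''\ge|g'|+cLe^{-w}(1+Lw)^{-\frac1{p-1}}$. Hence
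\[
\Big(\frac\Lm L\Big)^p\frac{|g'|^p}{(g'')^{p-1}}\le\gm\Lm^pL^{2-2p}\Big(w+\frac1L\Big)e^{-w},
\]
and $\Lm^pL^{2-2p}=A^{2-2p}$.

\smallskip
\emph{Step 2: a differential inequality.} Let $\alpha=\frac14(d-N)$. We parametrize a level $k$, a radius $r$ and the time $t$ by $\ell\in[0,\ell_1]$, writing a dot for $\mathrm d/\mathrm d\ell$:
\[
k=e^{-\ell},\qquad\dot r=-\sigma r,\quad r(0)=1,\quad\sigma=\frac{c_1}{1+Lr^{\alpha/N}},\qquad\dot t=\frac{k^{2-p}r^p}{L^p}.
\]
The constant $c_1=c_1(N,p)$ will be fixed in Step~4. The endpoint $\ell_1$ is defined by $r^\alpha=\nu/\Lm$, and $t$ is normalized by $t=-\Lm^{-2p}k^{2-p}r^p$ at $\ell_1$. We set $t_o=t(0)$. Note that
\begin{equation}\label{ell}
\ell_1=\int_{r(\ell_1)}^1\frac{1+Ls^{\alpha/N}}{c_1s}\dd s\le\frac\gm{c_1}L.
\end{equation}

Let $\z(x)$ be a standard cutoff between $B_{R/2}$ and $B_R$, and write
\[
y=\frac xr,\qquad\rho=(1+|y|)^{-d},\qquad W=\frac Vk,\qquad w=\frac W{\rho^\iota},\qquad Y(\ell)=\int\z^p\rho\,g(w)\dd y.
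\]
Apply \eqref{en2} to $\Phi=\z^pr^{-N}\rho\,g\big(s/(k\rho^\iota)\big)$ and multiply by $\dot t$. Here
\[
\vp=\z^pr^{-N}k^{-1}\rho^{1-\iota}|g'|,\qquad|\vp_s|=\z^pr^{-N}k^{-2}\rho^{1-2\iota}g''.
\]
The gradient term becomes $\frac1pL^{-p}\int\z^p\rho^{1-2\iota}g''(w)|D_yW|^p\dd y$. At fixed $(x,s)$ we have $\partial_\ell\ln w\ge1$, so
\[
\partial_\ell\Phi\le\z^pr^{-N}\rho\Big[-w|g'|+\sigma\Big(N-\frac{d|y|}{1+|y|}\Big)g\Big].
\]
Next, $|D_y\ln\rho|\le d/(1+|y|)$, $|D_y\z|\le\gm/(1+|y|)$ and $\rho^{\iota(p-2)}(1+|y|)^{-p}\le1$. The last term of \eqref{en2} is therefore at most
\[
\gm\Big(\frac\Lm L\Big)^p\int\z^p\rho\,\frac{h^p}{(g'')^{p-1}}\dd y+\gm\int_{\{|y|\ge R/2\}}\rho\,\frac{|g'|^p}{(g'')^{p-1}}\dd y.
\]

Let $I=g(0)\int_{\rr^N}\rho\dd y$. By the hypothesis and \eqref{g1}, $Y(0)\le(1-2c_o)I$ for some $c_o=c_o(N,p)>0$. Fix $J=J(N,p)\ge1$ such that
\[
g(0)\int_{\{|y|>J\}}\rho\dd y\le\tfrac12c_oI,\qquad\frac{dJ}{1+J}\ge N+3\alpha.
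\]
We shall take $R\ge2J$. Define
\[
Y_J=\int_{B_J}\rho\,g(w)\dd y,\qquad\cD=\int_{B_J}\big(L^{-p}g''(w)|D_yW|^p+w|g'(w)|\big)\dd y.
\]
For large $A$, the term $w|g'|$ coming from \eqref{g3} is absorbed, and we arrive at
\begin{equation}\label{ode}
\dot Y\le-c\cD+\sigma(dY_J-3\alpha Y)+\gm A^{1-p}L^{-1}Y+\gm R^{N-d}.
\end{equation}

\smallskip
\emph{Step 3: isoperimetry.} We claim that
\begin{equation}\label{coer}
Y\le(1-c_o)Ir^\alpha\quad\Longrightarrow\quad Y_J\le\gm\big(1+Lr^{\alpha/N}\big)\cD.
\end{equation}
Under this hypothesis $\int_{B_J}\rho\,(g(0)-g(w))\dd y\ge\frac12c_oI$. On $B_J$ we have $w\approx W$. So by \eqref{g1} there is $w_o=w_o(N,p)>0$ such that $|\{W\ge2w_o\}\cap B_J|\ge c$.

Let $m=|\{W\le w_o\}\cap B_J|$. We use Lemma~\ref{L:iso}, the inequality $|D_yW|\le L(L^{-p}|D_yW|^p+1)$ and \eqref{g2} to get
\[
m^{1-\frac1N}\le\gm\int_{B_J\cap\{w_o<W<2w_o\}}|D_yW|\dd y\le\gm L\cD.
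\]
By \eqref{g2} we also have $m\le\gm Y\le\gm r^\alpha$ and $Y_J\le\gm m+\gm\cD$. This proves \eqref{coer}.

\smallskip
\emph{Step 4: choice of the constants.} First choose $c_1$ so small that the conclusion of \eqref{coer} implies $\sigma dY_J\le c\cD$, with $c$ from \eqref{ode}. Since $\sigma\ge c_1/(2L)$, we can next choose $A$ so large that $\gm A^{1-p}L^{-1}\le\alpha\sigma$. As long as $Y\le(1-c_o)Ir^\alpha$, inequality \eqref{ode} then gives
\[
\frac{\mathrm d}{\mathrm d\ell}\big(r^{-\alpha}Y\big)\le\gm R^{N-d}\Lm/\nu.
\]
By \eqref{ell}, $|t_o|\le e^{\gm L}$. Hence we can choose $2J\le R\le e^{\gm L}$ such that $R^p>|t_o|$ and $\gm\ell_1R^{N-d}\Lm/\nu<c_oI$. By continuity, the bound $Y\le(1-c_o)Ir^\alpha$ persists up to $\ell_1$.

At $\ell_1$ we obtain $|\{V<k\}\cap B_r|\le\gm\nu\Lm^{-1}|B_r|\le\nu|B_r|$. Lemma~\ref{L:DG2} gives $V\ge\frac k4$ in $B_{r/4}\times(\frac12t,0]$. At $\ell_1$ the numbers $k$, $r$ and $|t|$ are all at least $e^{-\gm L}$, which completes the proof.
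\end{proof}

\subsection{Proof of Proposition~\ref{P} When $p\ge N$ and $p>2$}
Fix $r_o\in(0,\frac12)$. For $r\in[r_o,\frac12)$ and $t\in(-1,-\frac12)$ define $k$ by $|t|=\Lm^{-2p}k^{2-p}r^p$. Then $(r_o/\Lm)^\gm\le k\le r$. If Lemma~\ref{L:DG2} applies to $V_1$ or $V_2$ for one such pair $(r,t)$, the conclusion of the proposition holds with $\eta=(r_o/\Lm)^\gm$. Otherwise, since $V_1=1$ wherever $V_2<1$, all such pairs satisfy
\begin{equation}\label{both}
|\{V_1(\cdot,t)<r\}\cap B_r|>\nu|B_r|,\qquad|\{V_1(\cdot,t)=1\}\cap B_r|>\nu|B_r|.
\end{equation}
It remains to exclude \eqref{both} for some $r_o\ge e^{-\gm\hG}$.

Let $p>N$. Morrey's inequality and \eqref{en2} with $\vp=\z^p(x)(2-s)$ give
\[
c\,r_o^{N-p}\le\int_{-1}^{-1/2}\!\!\int_{B_{r_o}}|DV_1|^p\dd x\dd t\le\gm\Lm^p.
\]
This is false when $r_o$ is a small multiple of $\Lm^{-p/(p-N)}$.

Let $p=N\ge3$. Put $L=A\sqrt{\Lm\ln\Lm}$ and $r_o=e^{-3L}$. Let $\z$ equal $1$ on $B_{e^{-2L}}$, vanish outside $B_{e^{-L}}$, and be affine in $\ln|x|$ in between. By \eqref{en2} with $\Phi=\z^N(s+e^{-L})^{2-N}$,
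\[
\iint_{Q_1}\z^N|D\ln(V_1+e^{-L})|^N\dd x\dd t\le\gm+\gm\Lm^NL^{1-N}.
\]
The set $B_{e^{-2L}}\setminus B_{r_o}$ contains at least $cL/\ln\Lm$ disjoint annuli $B_r\setminus B_{\nu r}$. By \eqref{both} and Lemma~\ref{L:tru}, each of them contributes at least $cL^N(\ln\Lm)^{1-N}$ to the left-hand side. Thus
\[
L^{2N}\le\gm\,(L^{N-1}+\Lm^N)\ln^N\Lm,
\]
which is false for large $A=A(N)$.\qed

\subsection{Proof of Proposition~\ref{P} When $p=p_*$}
At this exponent $\frac p{2-p}=N$, $(N+1)p=2N$ and $\frac{2N}{p'}=N-1$. The weight used for $p_*<p<2$ in Lemma~\ref{L:exp} is no longer integrable. We first find a range of scales with small dissipation, and then localize there.

\smallskip
\emph{Step 1: a pointwise computation.} Let $A=(8N)^p$ and
\[
t(\ell)=-\frac{e^{-(2-p)\ell}}{(2-p)A\Lm^p}.
\]
Let $V$ be one of the $V_i$, with flux $F$. For a Lipschitz function $\lm(x,\ell)>0$ that is non-increasing in $\ell$ and satisfies $|D\lm|\le2$, put
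\begin{gather*}
w=\lm^Ne^\ell V,\qquad\Phi_\lm=\frac{\lm^{-N}}{1+w},\qquad\vp_\lm=-\partial_V\Phi_\lm=\frac{e^\ell}{(1+w)^2},\\
\cE=\frac{\lm^{2N}e^{p\ell}}{A\Lm^p}F\cdot DV,\qquad\cD_\lm=\lm^{-N}\Big[\frac w{(1+w)^2}+\frac\cE{(1+w)^3}\Big].
\end{gather*}
Admissibility gives
\begin{equation}\label{adm}
\dot t\,e^\ell|F|\le A^{-\frac1p}\lm^{1-N}\cE^{\frac1{p'}},\qquad\lm|Dw|\le\gm\Lm\cE^{\frac1p}+2Nw.
\end{equation}
In the variable $\ell$, the integrand on the right of \eqref{en1} is $P_\lm=\partial_\ell\Phi_\lm+\dot t\,F\cdot D\vp_\lm$, where $\partial_\ell$ is taken at fixed $V$. Explicitly,
\[
P_\lm=-\frac{\lm^{-N}w}{(1+w)^2}-\frac{2\lm^{-N}\cE}{(1+w)^3}-\frac{2Nw\,\dot t\,e^\ell F\cdot D\lm}{\lm(1+w)^3}+N|\partial_\ell\ln\lm|\,\frac{1+2w}{1+w}\,\Phi_\lm.
\]
By \eqref{adm} and $w\cE^{1/p'}\le w(1+w)+\cE$, the third term is at most $\frac12\cD_\lm$ in modulus. Therefore
\begin{equation}\label{prod}
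-3\cD_\lm\le P_\lm\le-\tfrac12\cD_\lm+2N|\partial_\ell\ln\lm|\,\Phi_\lm.
\end{equation}

\smallskip
\emph{Step 2: choice of the scale.} Let $S=\Lm\ln^2\Lm$, $\ell_o=3NS$ and $\ell\in[\ell_o,\ell_o+S]$. Take a cutoff $\z$ supported in $\{e^{-4S}\le|x|\le e^{-S}\}$ and equal to $1$ on $\{e^{-3S}\le|x|\le e^{-2S}\}$, with $|D\z|\le(S|x|)^{-1}$. By \eqref{adm} and Young's inequality,
\[
\dot t\,\vp_{|x|}|F||D\z^p|\le\tfrac14\z^p\cD_{|x|}+\gm S^{-p}|x|^{-N}.
\]
Hence \eqref{en1} for $\z^p\Phi_{|x|}$, together with \eqref{prod}, gives $\iint\z^p\cD_{|x|}\dd x\dd\ell\le\gm S+\gm S^{2-p}\le\gm S$. By the pigeonhole principle, $\{\z=1\}$ contains an annulus $U=\{\nu r<|x|<r/\nu\}$ such that, for both $V_1$ and $V_2$,
\begin{equation}\label{good}
\int_{\ell_o}^{\ell_o+S}\!\!\int_U\cD_{|x|}\dd x\dd\ell\le\gm\ln\Lm.
\end{equation}

\smallskip
\emph{Step 3: an expanding sphere.} With $h_o$ and $\sigma$ to be chosen, set
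\[
h=h_oe^{-\sigma(\ell-\ell_o)},\qquad\lm=\min\big\{|x|,\,h(r+|x|^2/r)\big\},\qquad U_h=\{\lm<|x|\}.
\]
We stop when $h=\nu$, so that $U_h\subset U$. With the metric $\lm^{-2}\mathrm dx^2$, the set $U_h$ is a round sphere of radius $\frac1{2h}$ without two antipodal caps of angular radius $\arcsin2h$. Its volume is comparable to $h^{-N}$ and increases as $h$ decreases.

The function $\vp_\lm-\vp_{|x|}$ is non-negative and vanishes outside $U_h$. We may therefore apply \eqref{en1} to $\Phi_\lm-\Phi_{|x|}$. Let $Y=\int_{U_h}\Phi_\lm\dd x$. From \eqref{prod}, \eqref{good} and $\int_U\Phi_{|x|}\dd x\le\gm\ln\Lm$ we get
\begin{equation}\label{sph}
Y(\ell)\le Y(\ell_o)+\gm_1\ln\Lm+\int_{\ell_o}^\ell\Big(2N\sigma Y-\frac12\int_{U_h}\cD_\lm\dd x\Big)\dd\ell',
\end{equation}
with $\gm_1=\gm_1(N)$. Choose $h_o$ so that $U_{h_o}$ has volume $\cV=16\gm_1\ln\Lm$. At $\ell_o$, one of the $V_i$ equals $1$ on half of this volume, and we take it as $V$. Since $\lm\ge e^{-3S}$ on $U_h$, we have $w\ge V$ there. Thus $Y(\ell_o)\le\frac34\cV$.

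As long as $Y\le\frac78\cV$, the set $\{w\ge\frac1{16}\}$ occupies at least $\frac1{16}$ of the volume of $U_h$. Let $m\le2\cV$ be the volume of $\{w\le\frac1{32}\}\cap U_h$. Lemma~\ref{L:iso} and \eqref{adm} give
\[
m^{1-\frac1N}\le\gm\int_{U_h\cap\{\frac1{32}<w<\frac1{16}\}}\lm^{1-N}|Dw|\dd x\le\gm\Lm\int_{U_h}\cD_\lm\dd x.
\]
Consequently
\[
Y\le m+33\int_{U_h}\cD_\lm\dd x\le\gm\Lm\cV^{\frac1N}\int_{U_h}\cD_\lm\dd x.
\]
With $\sigma=c\Lm^{-1}\cV^{-1/N}$ the integrand in \eqref{sph} is then non-positive. By continuity, $Y\le\frac{13}{16}\cV$ until $h=\nu$. This value is reached with $\ell-\ell_o\le\gm\Lm(\ln\Lm)^{1+\frac1N}\le S$.

At that time $\lm\le2\nu r$ on $B_r$, and $B_r\setminus U_h\subset\overline B_{2\nu r}$. Therefore
\[
\big|\{V<e^{-\ell}(2\nu r)^{-N}\}\cap B_r\big|\le\gm\cV\nu^N|B_r|\le\nu|B_r|.
\]
The level $k$ defined by $|t(\ell)|=\Lm^{-2p}k^{2-p}r^p$ is comparable to $e^{-\ell}(\Lm/r)^N$, so it is smaller than $e^{-\ell}(2\nu r)^{-N}$. Hence Lemma~\ref{L:DG2} applies. Since $k$, $r$ and $|t(\ell)|$ are at least $e^{-\gm S}$, the proof of Proposition~\ref{P} is complete.\qed

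\section{Proof of Theorem~\ref{T1}}\label{S:proof}
\subsection{The Proof Begins}
We show that the oscillation drops by a fixed factor after at most $e^{\gm\hG}$ dyadic scales.

\begin{proposition}\label{P2}
There is $\lm\in(0,1)$ with $\ln(1/\lm)\le e^{\gm\hG}$ such that the following holds. Let $\omega>0$ and $\theta=(1+|u(0,0)|/\omega)^{p-2}$. If $u$ is a solution with $\osc_{Q_\varrho(\theta)}u\le\omega$, then $\osc_{Q_{\lm\varrho}(\theta)}u\le\frac34\omega$.
\end{proposition}

By scaling we assume $\omega=\varrho=1$. Let $\delta=e^{-\gm\hG}$, with $\gm$ large, and let $\mu_j^-$ and $\mu_j^+$ be the infimum and the supremum of $u$ in $Q_{\delta^j}(\theta)$. With $\kappa$ from Lemma~\ref{L:zero} below, set
\[
H(s)=\min\big\{1,\max\{|s|,\kappa\}\big\}.
\]
In the next two subsections we prove that, whenever $\mu^+_{j+1}-\mu^-_{j+1}\ge\frac34$,
\begin{equation}\label{step}
\text{either}\quad\mu^-_{j+1}\ge\mu_j^-+\delta H(\mu_j^-)\quad\text{or}\quad\mu^+_{j+1}\le\mu_j^+-\delta H(\mu_j^+).
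\end{equation}
After a further scaling it is enough to treat $j=0$. We write $\mu^\pm=\mu_0^\pm$.

\subsection{Reduction of Oscillation Near Zero}
\begin{lemma}\label{L:zero}
There is $\kappa\in(0,\frac14)$ with $\ln(1/\kappa)\le\Lm^\gm$ such that the following holds. If $u$ is a solution in $Q_2$ with $-\kappa\le u\le2$ and $\sup_{Q_{1/2}}u\ge\frac12$, then $u\ge2\kappa$ in $Q_\nu$.
\end{lemma}
\begin{proof}
Write $\kappa=3e^{-M}$, where $M\ge\Lm^p$ will be a large power of $\Lm$. Let
\[
z=\ln\frac3{u+2\kappa}\in[0,M],\qquad\z=(\tfrac32-|x|)_+,
\]
and let $\bar z(t)$ be the mean of $z(\cdot,t)$ with respect to $\z^p\dd x$. We use \eqref{en2} with $\vp=\z^p(s+2\kappa)^{1-p}$. The corresponding primitive satisfies
\[
\Big|\int_u^2\frac{b'(s)\dd s}{(s+2\kappa)^{p-1}}-(p-1)z\Big|\le\gm+\gm\int_{-1}^\infty\Big|\frac{|s|^{p-2}}{(s+2)^{p-1}}-\frac1{s+2}\Big|\dd s\le\gm.
\]
By the weighted Poincar\'e inequality \cite[Chapter~I, Proposition~2.1]{DB} we obtain, for $-1\le t_1<t_2\le0$,
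\begin{equation}\label{log}
\bar z(t_2)-\bar z(t_1)+c\int_{t_1}^{t_2}\!\!\int_{B_1}|z-\bar z|^p\dd x\dd t\le\gm\Lm^p.
\end{equation}
In particular $\iint_{Q_1}|z-\bar z|^p\le\gm M$.

Lemma~\ref{L:DG1}, applied to $\frac47(2-u)$, shows that $|\{u>\frac14\}\cap Q_1|>\nu|Q_1|$. On this set $z\le3$, and at least half of the set lies in $\{t\le-\frac\nu2\}$. So there is $t_1\le-\frac\nu2$ with $\bar z(t_1)\le3+\gm(M/\nu)^{1/p}$. If $M$ is a large enough power of $\Lm$, then \eqref{log} gives $\bar z\le\frac12M$ on $(-\frac\nu2,0]$.

On $\{u<3\kappa\}$ we have $z\ge M-\ln5$. With $r^p=\frac\nu2$, it follows that
\[
|\{u<3\kappa\}\cap Q_r|\le\gm M^{1-p}\le\nu|Q_r|,
\]
after increasing the power once more. Lemma~\ref{L:DG1}, applied to $(u+\kappa)/(4\kappa)$ in $Q_r$, yields $u\ge2\kappa$ in $Q_{r/2}\supset Q_\nu$.
\end{proof}

Suppose now that $|\mu^-|\le\kappa$. Then $-\kappa\le u\le2$ and $\theta\approx1$. Thus $Q_{2c}\subset Q_1(\theta)$ and $Q_\delta(\theta)\subset Q_{c\nu}$ for a suitable $c$. Moreover $\mu_1^+\ge\frac34-\kappa\ge\frac12$. The rescaled lemma gives $\mu_1^-\ge2\kappa\ge\mu^-+H(\mu^-)$, which implies \eqref{step}. If $|\mu^+|\le\kappa$, we argue with $-u$.

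\subsection{Reduction of Oscillation Away From Zero}
Suppose that $|\mu^-|>\kappa$ and $|\mu^+|>\kappa$. Let $k^\pm=\frac14H(\mu^\pm)=\frac14\min\{1,|\mu^\pm|\}$ and
\[
V_1=\min\Big\{1,\frac{b(u)-b(\mu^-)}{b(\mu^-+k^-)-b(\mu^-)}\Big\},\qquad
V_2=\min\Big\{1,\frac{b(\mu^+)-b(u)}{b(\mu^+)-b(\mu^+-k^+)}\Big\}.
\]
Since $k^++k^-<\mu^+-\mu^-$, we have $\max\{V_1,V_2\}\equiv1$. Although $k^+$ and $k^-$ may be very different, the two functions have the same time scale, because
\[
|\mu^\pm|/k^\pm=4\max\{1,|\mu^\pm|\}\approx1+|u(0,0)|.
\]
Indeed, the denominator $\Delta$ in $V_1$ is comparable to $|\mu^-|^{p-2}k^-\approx\theta(k^-)^{p-1}$. On $\{V_1<1\}$ we have $|u|\approx|\mu^-|$, so $DV_1$ equals $Du/k^-$ times a factor comparable to $1$. As $\min\{u,\mu^-+k^-\}$ is a super-solution,
\[
\partial_tV_1\ge\dvg F_1,\qquad F_1=\Delta^{-1}\bA(x,t,u,Du)\,\mathbf 1_{\{V_1<1\}},
\]
and the pair $(DV_1,F_1)$ is $(c/\theta,\gm\Lm)$-admissible. The same holds for $V_2$.

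Hence both functions $V_i(x,\theta t/c)$ belong to $\cS_{\gm\Lm}(Q_{c^{1/p}})$. By Proposition~\ref{P}, one of the $V_i$ is at least $\eta$ in $Q_{c\eta}(\theta)$, with $\eta=e^{-\gm\hG}$. In that cylinder, therefore, $u\ge\mu^-+c\eta k^-$ or $u\le\mu^+-c\eta k^+$. This proves \eqref{step}.

\subsection{The Proof Concluded}
Consider the non-negative quantities
\[
I_j=\int_{\mu_j^-}^{\mu_j^+}\frac{\mathrm ds}{H(s)}.
\]
We have $I_0\le3+2\ln(1/\kappa)\le\Lm^\gm$. Since $H$ is $1$-Lipschitz, \eqref{step} implies $I_{j+1}\le I_j-\frac12\delta$. So $\mu_j^+-\mu_j^-<\frac34$ for some $j\le j_*:=2\Lm^\gm/\delta+1$. Proposition~\ref{P2} follows with $\lm=\delta^{j_*}$.

Now let $u$ be a non-zero solution in $Q_\varrho$, and put
\[
\omega_n=2(\tfrac34)^n\sup_{Q_\varrho}|u|,\qquad\theta_n=(1+|u(0,0)|/\omega_n)^{p-2}.
\]
Then $\theta_0\approx1$ and $\theta_{n+1}\approx\theta_n$. For a suitable $c$, induction with Proposition~\ref{P2} shows that the oscillation of $u$ in $Q_{c(c\lm)^n\varrho}(\theta_n)$ is at most $\omega_n$. For $n\ge1$ this cylinder contains $Q_{(c^4\lm)^n\varrho}$. Hence, for $0<r\le\varrho$,
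\[
\osc_{Q_r}u\le3\sup_{Q_\varrho}|u|\,\Big(\frac r\varrho\Big)^\beta,\qquad\beta=\frac{\ln\frac43}{|\ln(c^4\lm)|}\ge e^{-\gm\hG}.
\]
Theorem~\ref{T1} follows by placing the vertex at the later of $z_1,z_2$ and letting $\varrho\uparrow d_p(\mathcal K,\partial_{\rm par}E_T)$. If $d_p(z_1,z_2)\ge\varrho$, the estimate is trivial.\qed

\begin{remark}\label{R:plap}
Suppose that $\partial_tu=\dvg\bA$ and $\mu\le u\le\mu+\omega$ in $Q_\varrho((\omega/2)^{2-p})$. After scaling, Proposition~\ref{P} applies directly to $\min\{1,2(u-\mu)/\omega\}$ and $\min\{1,2(\mu+\omega-u)/\omega\}$. The oscillation is thus at most $(1-\frac\eta2)\omega$ once $\varrho$ is replaced by $\eta\varrho$, and iteration gives the exponent $e^{-\gm\hG}$. The examples below are first built as solutions to this equation. Hence Corollary~\ref{C1} holds for it as well.
\end{remark}

\section{Proof of Theorem~\ref{T2}}
\subsection{From Profiles to Solutions}
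Let $(\xi_o,G)$ be a $(C_o,\Lm)$-admissible pair. Put
\[
G'=G-\tfrac12C_o|\xi_o|^{p-2}\xi_o,\qquad n=(G'\cdot\xi_o)^{-\frac1{p'}}G',
\]
with $n=0$ if $\xi_o=0$. Since $G'\cdot\xi_o\ge\frac12G\cdot\xi_o$ and $|G'|\le\frac32|G|$, we have $|n|\le3\Lm C_o^{1/p}$. The field
\begin{equation}\label{field}
\mathbf a(\xi)=\tfrac12C_o|\xi|^{p-2}\xi+|n\cdot\xi|^{p-2}(n\cdot\xi)\,n
\end{equation}
is the gradient of a convex, $p$-homogeneous function. It satisfies $\mathbf a(\xi_o)=G$, and \eqref{str} with the constants $(\frac12C_o,7\Lm)$. It is therefore enough to construct admissible fluxes. The next lemma shows that a differential inequality suffices.

\begin{lemma}\label{L:prof}
Let $\Omega\subset\{y_N>0\}$ be bounded, open and non-empty, and let $0<\beta<1$. Let $v$ be Lipschitz in $\overline\Omega$, with $v<M$ in $\Omega$ and $v=M$ on $\partial\Omega$. Suppose that $(Dv,G)$ is $(C_o,\Lm)$-admissible a.e.\ and that, in the sense of distributions,
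\begin{equation}\label{prof}
\dvg G\le y\cdot Dv+\beta(M-v)\quad\text{in }\Omega.
\end{equation}
Then some equation \eqref{eq}, with ellipticity $\gm\Lm$ and a field of the type described in Theorem~\ref{T2}, has a bounded solution that is not locally H\"older continuous with any exponent larger than $\beta$.
\end{lemma}
\begin{proof}
Extend $f=M-v$ and $G$ by zero to the half-space. Let $\mathbf a(y,\cdot)$ be the field \eqref{field} of the pair $(Df,-G)$. Then
\[
\dvg\mathbf a(y,Df)\ge y\cdot Df-\beta f\quad\text{in }\{y_N>0\}.
\]
To see this across $\partial\Omega$, multiply the test function by $\min\{1,(f-\varepsilon)_+/\varepsilon\}$, use $G\cdot Dv\ge0$, and let $\varepsilon\downarrow0$.

Let $q=p-\beta(p-2)>0$ and $r(t)=(q|t|)^{1/q}$ for $t<0$. The function $\underline Z=r^\beta f(x/r)$ satisfies
\[
\partial_t\underline Z=r^{\beta(p-1)-p}(y\cdot Df-\beta f)\le\dvg\mathbf a(x/r,D\underline Z).
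\]
Take a half-ball $B^+\supset\Omega$ centered at the origin. Solve $\partial_tZ=\dvg\mathbf a(x/r,DZ)$ in $B^+\times(-\frac1q,1)$, with initial datum $f$ and zero lateral data; for $t\ge0$ use \eqref{field} with $n=0$. The operator is monotone and coercive, so $Z$ exists \cite[Chapter~2]{Li} and the comparison principle holds. Thus $0\le Z\le\max f$, and $Z\ge\underline Z$ for $t<0$.

Reflect $Z$ oddly across $\{x_N=0\}$, and reflect the field accordingly. We obtain a solution in the full ball. For $y_o\in\Omega$ and its mirror image $y_o^*$,
\[
Z(ry_o,t)-Z(ry_o^*,t)\ge2r^\beta f(y_o).
\]
Letting $t\uparrow0$ excludes every exponent larger than $\beta$.

Finally, let $u=(Z+2\max f)^{\frac1{p-1}}$. It solves \eqref{eq} with $\bA=b'(u(x,t))^{p-1}\mathbf a$. The scalar factor varies by a ratio of at most $3^{|p-2|}$, so the ellipticity is at most $\gm\Lm$.
\end{proof}

In what follows $L$ is a large parameter, $r=|y|$, $\vt$ is the angle between $y$ and $e_N$, and $e_r,e_\vt$ are the corresponding unit vectors. In each case we find the ellipticity and $\beta$ in terms of $L$. Solving for $L$ then gives Theorem~\ref{T2}.

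\subsection{The Case $1<p<p_*$}
Here $m=\frac p{2-p}\in(1,N)$. Let
\[
v=v_1+v_2,\qquad v_1=r^{-m},\qquad v_2=re^{-L\cos\vt},\qquad\Omega=\{v<1\},\qquad M=1.
\]
The set $\Omega$ is non-empty, and in it $1<r<e^L$ and $\vt<\frac\pi2$. We have $Dv_2=v_2X/r$, where $X=e_r+L\sin\vt\,e_\vt$. With $A=\frac{N-1+m}{N-m}$, define $G=G_1+G_2$ by
\[
G_1=rv_1(-Ae_r+\sin\vt\,e_\vt),\qquad G_2=c_1\min\Big\{\frac{rv_2}L,|Dv_2|^{p-1}\Big\}\frac X{|X|}.
\]
Then
\[
\dvg G_1=\big((N-1)\cos\vt-A(N-m)\big)v_1\le-mv_1.
\]
Since $|X|\ge1$ and $|DX|+|D\ln v_2|\le\gm L/r$, we also have $|\dvg G_2|\le\gm L|G_2|/r\le v_2$ for small $c_1=c_1(N,p)$. Hence $\dvg G\le y\cdot Dv$.

Let $\varepsilon=e^{-L/8}$. We claim that on $\{\varepsilon<v<1\}$,
\begin{equation}\label{cond}
G\cdot Dv\ge c|G||Dv|,\qquad cL^{2-2p}\le\frac{|G|}{|Dv|^{p-1}}\le\gm.
\end{equation}
Write $s=v_2/v_1$, and note that $(v_1/r)^{p-1}=rv_1$.

If $\vt\ge\frac\pi3$, then $|X|\approx L$ and $|Dv|\approx v_1(1+Ls)/r$. Moreover,
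\begin{align*}
G_1\cdot Dv&=v_1^2\,(Am-As+Ls\sin^2\vt)\approx v_1^2(1+Ls)\approx|G_1||Dv|,\\
G_2\cdot Dv&\ge|G_2||Dv|-2|G_2||Dv_1|\ge|G_2||Dv|-\gm v_1^2s/L.
\end{align*}
Thus $G\cdot Dv\ge c(|G_1|+|G_2|)|Dv|$, and
\[
\frac{|G|}{|Dv|^{p-1}}\approx\frac{1+\min\{s/L,(Ls)^{p-1}\}}{(1+Ls)^{p-1}}.
\]
Distinguishing $s\le L$ and $s\ge L$, we see that this ratio lies between $cL^{2-2p}$ and $\gm$.

If $\vt\le\frac\pi3$, then $v_1v_2\le e^{-L/2}$, while $\max\{v_1,v_2\}\ge\frac\varepsilon2$. So either $s\le4e^{-L/4}$ or $s\ge\frac14e^{L/4}$. Up to exponentially small relative errors, $(Dv,G)$ equals $(Dv_1,G_1)$ in the first case, and $(Dv_2,c_1|Dv_2|^{p-2}Dv_2)$ in the second. This proves \eqref{cond}. Consequently $(Dv,G)$ is $(cL^{2-2p},\gm L^{2/p'})$-admissible on $\{\varepsilon<v<1\}$.

It remains to flatten $v$ near its minimum. Let $\chi(\tau)=\min\{1,(\tau-\varepsilon)_+/\varepsilon\}$. Define $\Theta$ by $\Theta'=\chi^{\frac1{p-1}}$ and $\Theta(\tau)=\tau$ for $\tau\ge2\varepsilon$. Put $\tilde v=\Theta(v)$ and $\widetilde G=\chi(v)G$. The pair $(D\tilde v,\widetilde G)$ is admissible in all of $\Omega$, with the same constants. Since $|G|\le\gm rv$, $|Dv|\le\gm Lv/r$ and $|y\cdot Dv|\le\gm v$,
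\[
\dvg\widetilde G-y\cdot D\tilde v\le\gm L\varepsilon\,\mathbf 1_{\{\varepsilon<v<2\varepsilon\}}.
\]
Lemma~\ref{L:prof} applies with ellipticity $\gm L^{2/p'}$ and $\beta=\gm Le^{-L/8}$.

\subsection{The Case $p_*\le p<N$}
In this range a stationary solution suffices. For $p=2$, stationary examples of this strength are due to Guerra \cite{Gu}. For $0\le\vt\le\frac\pi2$ set
\[
h(\vt)=(\sin\vt)^{\frac1{p-1}}e^{L\vt},\qquad f(\vt)=\int_\vt^{\pi/2}h,\qquad\beta=\frac{L^{-\frac1{p-1}}}{f(0)}\le\gm e^{-\frac{\pi L}4}.
\]
Let $u=r^\beta f$ and $G=r^{(\beta-1)(p-1)}(g\,e_r-h^{p-1}e_\vt)$, where
\[
g(\vt)=\frac{(N-1)\cos\vt+(p-1)L\sin\vt}{N-p+\beta(p-1)}\,e^{(p-1)L\vt}.
\]
This choice of $g$ makes $\dvg G=0$.

On $\{r=1\}$ we have $Du=\beta fe_r-he_\vt$ and $G\cdot Du=g\beta f+h^p$. If $\vt\le1/L$, then $|Du|\approx\beta f\approx L^{-\frac1{p-1}}$ and $|G|\approx g\approx1$. If $\vt\ge1/L$, then $|Du|\approx h$ and $0\le g\le\gm Lh^{p-1}$. In both cases
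\[
G\cdot Du\ge c|Du|^p,\qquad|G|\le\gm L|Du|^{p-1},
\]
and by homogeneity this holds for all $r$.

Reflect $u$ oddly across $\{y_N=0\}$, and $G$ accordingly. The normal component of $G$ is continuous there. Since $p<N$, we have $u\in W^{1,p}_{\rm loc}$, and the flux through $\partial B_r$ tends to zero as $r\downarrow0$. So $u$ is a stationary solution for the field \eqref{field}. Its ellipticity is $\gm L$, and it is homogeneous of degree $\beta\le\gm e^{-\pi L/4}$.

\subsection{The Case $p=N$}
For $N=2$, take $\Omega=B_L(Le_2)$, $z=y-Le_2$, $M=e^{L^2/4}$ and
\[
v=e^{|z|^2/4},\qquad G=Dv+Lz_1(\partial_2v,-\partial_1v).
\]
The pair $(Dv,G)$ is $(1,1+L^2)$-admissible, and
\[
\dvg G-y\cdot Dv=\Delta v-z\cdot Dv=\big(1-\tfrac14|z|^2\big)v.
\]
Thus \eqref{prof} holds with $\beta=2e^{1-L^2/4}$.

\smallskip
Now let $N\ge3$ and $m=\frac N{N-2}$. Write $y=(y',y_N)$ and
\[
q=(1+|y'|^2)^{\frac12},\qquad\langle y\rangle=(1+|y|^2)^{\frac12},\qquad\phi=y_N/q.
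\]
Fix a smooth non-decreasing function $\Theta$ with $\Theta(s)=1$ for $s\le0$ and $\Theta(s)=e^s$ for $s\ge1$. With $A=A(N)$ to be chosen, and $L$ large in terms of $A$, put
\[
v=v_1+v_2,\qquad v_1=\Theta(L(1-\phi)),\qquad v_2=L^{-A}\langle y\rangle^m,\qquad M=e^L.
\]
The set $\Omega=\{v<M\}$ is non-empty and contained in $\{y_N>0\}$, and $\ln q\le\gm L$ in it. Where $v_1$ is not constant we have $0<\phi<1$. There $q\approx\langle y\rangle$, $|D\phi|\approx1/q$ and $y\cdot D\phi=\phi/q^2$. In the same region the field
\[
X=q^{-N}\ln(eq)\,\big(y',\,\phi|y'|^2/q\big)
\]
satisfies
\[
X\cdot D\phi=0,\qquad|X|\le\gm Lq^{1-N},\qquad\dvg X=\frac{(N-1)\ln(eq)+|y'|^2}{q^{N+2}}\ge q^{-N}.
\]
Let $\chi(s)=\min\{1,(s-1)_+\}$. With a large constant $A_1=A_1(N)$, define
\[
G=|Dv|^{N-2}Dv-G_o,\qquad G_o=A_1L^Nv_1^{N-1}\,\chi(v_1/e)\big(1-\chi(L^2v_2/v_1)\big)X.
\]

Where $G_o\ne0$ we have $v_1>e$ and $v_2\le2L^{-2}v_1$, so $|Dv|\approx Lv_1/q$. It follows that
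\[
|G_o|\le\gm L^2|Dv|^{N-1},\qquad|G_o\cdot Dv|=|G_o\cdot Dv_2|\le\gm L^{-1}|Dv|^N.
\]
Thus $(Dv,G)$ is $(\frac12,\gm L^2)$-admissible.

We turn to \eqref{prof}. Since $|D^jv_i|\le\gm(L/\langle y\rangle)^jv_i$ for $i,j\in\{1,2\}$, we have, with $\gm$ independent of $A$,
\begin{equation}\label{crude}
|\Delta_Nv|\le\gm L^N\frac{v^{N-1}}{\langle y\rangle^N},\qquad|\dvg G|\le L^\gm\frac{v^{N-1}}{\langle y\rangle^N},\qquad|y\cdot Dv_1|\le\gm L\frac{v_1}{\langle y\rangle^2}.
\end{equation}
We distinguish three regions.

If $v_1\le L^2v_2$, then $\langle y\rangle^m\ge L^{A-2}$. For large $A$, \eqref{crude} gives $y\cdot Dv\ge\frac14v_2$ and $|\dvg G|\le L^{\gm-A(N-2)}v_2\le\frac14v_2$. This fixes $A$.

If $v_1>L^2v_2$ and $v_1\ge\max\{2e,q\}$, both cutoff factors in $G_o$ equal $1$. For large $A_1$,
\[
\dvg G\le-L^Nv_1^{N-1}q^{-N}\le-Lv_1q^{-2}\le y\cdot Dv.
\]

At all other points $v_1>L^2v_2$, and either $v_1<2e$ or $v_1<q$. The latter implies $v_1>L^{2-A}v_1^m$. In both cases $v\le L^\gm\le\frac12M$, and \eqref{crude} gives $|\dvg G|+|y\cdot Dv|\le L^\gm$.

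Hence Lemma~\ref{L:prof} applies with ellipticity $\gm L^2$ and $\beta=L^\gm e^{-L}$.

\subsection{The Case $p>N$}
The proof of Lemma~\ref{L:prof} is valid in one space dimension. The resulting solution, regarded as a function of $x_N$ and $t$, also solves an equation in $\rr^N$, with $n$ parallel to $e_N$ in \eqref{field}. Take $\Omega=(0,2L+2)$, $M=0$, $z=(y-L-1)/L$ and
\[
(v,G)=\begin{cases}
(-y,\ -1-y),&0<y<1,\\
\big(-1-(1-|z|^{p'})/L,\ 2z\big),&1\le y\le2L+1,\\
(y-2L-2,\ 2),&2L+1<y<2L+2.
\end{cases}
\]
Both functions are continuous, and $1\le G/(|v'|^{p-2}v')\le\gm L^{2(p-1)}$ a.e. On the two outer intervals $G'\le yv'$. On the middle one $G'-yv'\le(2+3p')/L$ and $M-v\ge1$. So \eqref{prof} holds with ellipticity $\gm L^{2/p'}$ and $\beta=\gm/L$. This completes the proof of Theorem~\ref{T2}.\qed

\begin{thebibliography}{99}
\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, {\it Lipschitz bounds and gradient continuity for the Trudinger equation}, arXiv:2611.19266.
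\bibitem{BDL} V. B\"ogelein, F. Duzaar and N. Liao, {\it On the H\"older regularity of signed solutions to a doubly nonlinear equation}, J. Funct. Anal., {\bf 281}, (2021), 109173; arXiv:2003.04158.
\bibitem{BDLS} V. B\"ogelein, F. Duzaar, N. Liao and L. Sch\"atzler, {\it On the H\"older regularity of signed solutions to a doubly nonlinear equation. Part II}, arXiv:2108.02749.
\bibitem{BG} E. Bombieri and E. Giusti, {\it Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math., {\bf 15}, (1972), 24--46.
\bibitem{CHSL} F.M. Cassanello, E. Henriques, L. Kurki Sch\"atzler and N. Liao, {\it Critical regularity for doubly nonlinear equations}, arXiv:2612.12355.
\bibitem{DB} E. DiBenedetto, ``Degenerate Parabolic Equations'', Springer, New York, 1993.
\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, ``Harnack's Inequality for Degenerate and Singular Parabolic Equations'', Springer, New York, 2012.
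\bibitem{Gu} A. Guerra, {\it On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory}, arXiv:2606.28244.
\bibitem{KLSU} T. Kuusi, R. Laleoglu, J. Siljander and J.M. Urbano, {\it H\"older continuity for Trudinger's equation in measure spaces}, Calc. Var. Partial Differential Equations, {\bf 45}, (2012), 193--229.
\bibitem{KSU} T. Kuusi, J. Siljander and J.M. Urbano, {\it Local H\"older continuity for doubly nonlinear parabolic equations}, Indiana Univ. Math. J., {\bf 61}, (2012), 399--430.
\bibitem{LS} N. Liao and L. Sch\"atzler, {\it On the H\"older regularity of signed solutions to a doubly nonlinear equation. Part III}, arXiv:2108.03878.
\bibitem{Li} J.-L. Lions, ``Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires'', Dunod, Paris, 1969.
\bibitem{Mo} J. Moser, {\it On a pointwise estimate for parabolic differential equations}, Comm. Pure Appl. Math., {\bf 24}, (1971), 727--740.
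\bibitem{PS} L.C. Piccinini and S. Spagnolo, {\it On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa (3), {\bf 26}, (1972), 391--402.
\bibitem{Sk} I.I. Skrypnik, {\it On the H\"older continuity of signed solutions to doubly nonlinear parabolic equations in the mixed degenerate/singular cases}, arXiv:2602.14800.
\bibitem{Tr} N.S. Trudinger, {\it Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math., {\bf 21}, (1968), 205--226.
\end{thebibliography}
\end{document}
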